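# Model-free adaptive control in dynamical systems at a nearly optimal speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a roughly known dynamical system can be tuned to a target parameter from noisy measurements. We construct a controller that needs one training run and one scalar sensor. It applies to smooth systems, with any number of variables and parameters, that can be brought to a nondegenerate period-doubling or Hopf bifurcation of a steady state. After $T$ steps its error is at most $\exp(-c\sqrt{T/\log T})$, at any fixed level of measurement noise. Feedback that stays near a stable target cannot beat the order $T^{-1/2}$. We also prove that no controller, with or without a reservoir computer, can guarantee an error below $\exp(-C\sqrt{T\log T})$ on the same class of systems. The hypotheses are verified analytically for the Rössler system and the logistic map.

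## I. Introduction

The parameters of a physical system are seldom known exactly, and a small offset can replace the intended attractor by a different one. An adaptive controller has to infer the offset from the observed motion and cancel it. Huberman and Lumer [1] did this by integrating an error signal. Their method was later extended to several parameters and to chaotic targets [2].

Mandal, Chauhan, Verma, Shrimali and Aihara [3] made this feedback model-free. They trained an echo-state network on three time series to estimate the parameter, and integrated the difference between the estimate and the target. They demonstrated the scheme on the Rössler system, the logistic map and an electronic circuit. They gave no convergence proof, and noted that the feedback must be slow. Other reservoir schemes track parameters from partial observations [4], reach unseen target states [5] and compensate parameter fluctuations [6], also on numerical evidence. On the rigorous side, Galatolo and Lippi [7] proved local convergence of neural adaptive control at small learning rates, with exact averages in place of finite samples.

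Measurement noise makes the duration of control a statistical question. Finite-sample bounds for stochastically forced nonlinear systems are power laws in the run length [8]. Deterministic systems with *known* equations allow faster estimation than the usual $T^{-1/2}$, in some cases exponentially fast [9]. Quenching a known system through an instability has been proposed for sensing on similar grounds [10]. These gains do not transfer directly to unknown equations, because an instability amplifies the model error along with the parameter error.

In this article, we show that much of the gain survives, and we determine how much. The best possible error after $T$ steps is

$$\exp\!\big(-T^{1/2+o(1)}\big).$$

We keep the additive parameter input of Ref. [3], but replace its estimator by an active one. The controller searches for an input that carries the system from a stable steady state onto the stable manifold of an unstable one. This input is a landmark that can be located very precisely without the equations. The difference between its positions in training and in operation is the parameter offset.

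Three ingredients of the controller are borrowed. The probing signal is a form of input shaping [11]. The refinement of a grid around slowly escaping orbits resembles the method of Nusse and Yorke [12]. Resolving one bit at a time with an unstable element is the principle of successive-approximation converters with regenerative comparators [13]. The lower bound proceeds round by round, as lower bounds for parallel optimization do [14]. To our knowledge, both resulting theorems are new.

## II. Problem Setting

Consider the system

$$x_{t+1}=G\big(x_t,\phi(\Lambda+I_t)\big)+d_t,\qquad y_t=h(x_t)+\sigma w_t. \tag{1}$$

Here $x_t\in\mathbb R^n$ is the state, $\Lambda\in\mathbb R^m$ is the unknown parameter, and $I_t$ is the control input. The function $\phi$ is the response curve of the actuator, and $d_t$ is a disturbance. The controller sees only the scalars $y_t$, where the $w_t$ are independent standard Gaussian variables. A flow takes this form when the input is held constant between samples.

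As in Ref. [3], the target dynamics is specified by a parameter value $\Lambda^*$. The aim is to achieve $|\Lambda+I_t-\Lambda^*|\le\varepsilon$. Beforehand, the controller may make a *training run* on the same system with a known value of $\Lambda$. Throughout,

$$L=\log(1/\varepsilon).$$

We formalize "model-free" as follows. Fix a smooth nominal map $F(x,p)$ and sensor $h_0$, modified outside the operating region so that their derivatives are bounded. Let $\mathcal N_\eta$ be the class of systems with

$$\|G-F\|_{C^4}\le\eta,\qquad \|h-h_0\|_{C^2}\le\eta,\qquad \|\phi-\mathrm{id}\|_{C^1}\le\eta.$$

One controller must work for the whole class. It is also given a rough guess $\Lambda_0$ with $|\Lambda-\Lambda_0|\le\rho$. **The tolerances $\eta$ and $\rho$ stay fixed as $\varepsilon\to0$**, so the nominal model cannot supply the required accuracy. Inputs lie in a fixed bounded set, large enough to reach the target and a neighborhood of the point $p_0$ below. The norm of $\phi-\mathrm{id}$ is taken on a box containing all parameter values that can occur.

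Suppose that $F$ has a fixed point at $p=p_0$ with either a simple multiplier $-1$ or a simple nonreal pair of multipliers on the unit circle. All other multipliers lie inside the circle. Put $\mathbb K=\mathbb R$ in the first case and $\mathbb K=\mathbb C$ in the second.

Near $p_0$, let $x^*(p)$ be the fixed point, $\lambda(p)\in\mathbb K$ the critical multiplier, and $\ell(p)$ a smooth left eigenvector. Define $\beta(p)=\ell(p)Dx^*(p)\in\mathbb K^m$. We assume the following at $p_0$, after a linear change of parameter coordinates if necessary.

- **(B1)** The first parameter moves and excites the critical mode: $\partial_1|\lambda|>0$ and $\beta_1\ne0$.
- **(B2)** The sensor sees this mode: $Dh_0$ does not annihilate its right eigenvector.
- **(B3)** The map $p\mapsto(\lambda,\beta_2/\beta_1,\dots,\beta_m/\beta_1)$ has injective derivative.

For one parameter, (B3) follows from (B1). Nothing is assumed about the dynamics at the target.

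**Theorem 1.** *Assume (B1)–(B3). There is a value $p^-$ near $p_0$, with $x^*(p^-)$ stable, such that the following holds. For every compact subset $X_0$ of its basin there are constants $\eta,\rho,c,C>0$. For all $\sigma>0$ and $\varepsilon,\alpha\in(0,1/10)$, there is a controller that makes one training run and one control run, each of at most*

$$CL^2\big(1+\sigma^2\log(L/\alpha)\big)$$

*steps, and returns $\hat\Lambda$ with $|\hat\Lambda-\Lambda|\le\varepsilon$ with probability at least $1-\alpha$. This holds for every system in $\mathcal N_\eta$, all initial states in $X_0$, all $|\Lambda-\Lambda_0|\le\rho$, and all disturbances with $|d_t|\le c\varepsilon$.*

The constant input $I=\Lambda^*-\hat\Lambda$ then realizes any target to accuracy $\varepsilon$.

**Theorem 2.** *Let $F$ and $h_0$ be any Lipschitz nominal system. Fix $\sigma,\eta,\rho>0$, the initial state and the target. There are $c,C>0$ such that the following holds for all small $\varepsilon$ and all $N\le\varepsilon^{-1/10}$. For every controller with $N$ training steps, possibly randomized, there are a system in $\mathcal N_\eta$ with $G=F$, $h=h_0$, $d_t=0$, and a parameter with $|\Lambda-\Lambda_0|\le\rho$, for which*

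$$\Pr\Big(|\Lambda+I_t-\Lambda^*|\le\varepsilon\ \text{ for some }t<\frac{cL^2}{\log(N+L)}\Big)\le\frac CL.$$

*This remains true if, in each training step, the controller chooses the state and the parameter and sees the next state without noise.*

**Corollary 3.** *In the setting of Theorem 1, fix $\sigma>0$ and take $d_t=0$. Let $\varepsilon^*(T)$ be the infimum of the accuracies that can be guaranteed with probability $0.95$ using $T$ training steps and $T$ control steps. For large $T$,*

$$\exp\big(-C\sqrt{T\log T}\big)\le\varepsilon^*(T)\le\exp\big(-c\sqrt{T/\log T}\big).$$

To obtain this, apply Theorem 1 with $L$ a small multiple of $\sqrt{T/\log T}$. Then apply Theorem 2 with $N=T$ and $L$ a large multiple of $\sqrt{T\log T}$.

## III. Control Scheme

### A. Probing Signals

Fix a small amplitude $\delta>0$ and put $p^\pm=p_0\pm\delta e_1$, where $e_1,\dots,e_m$ is the standard basis. The nominal fixed point is stable at $p^-$ and unstable at $p^+$. We design $m$ short staircases from $p^-$ to $p^+$ that leave the unstable mode unexcited.

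Write $\lambda_0=\lambda(p_0)$. Let $P$ be its real minimal polynomial, scaled so that $P(1)=2$. For $u\in\mathbb K$, let $[u](z)$ be the real polynomial of degree less than $\deg P$ whose value at $\lambda_0$ is $u$. Put $\gamma_i=\beta_i(p_0)/\beta_1(p_0)$. For $a\in\mathbb K^m$ define

$$\Pi_i(z)=P(z)e_1+(z-1)\big(e_i+[a_i-\gamma_i](z)\,e_1\big)=\pi_{i0}z^2+\pi_{i1}z+\pi_{i2}.$$

The coefficients are vectors in $\mathbb R^m$, and they sum to $\Pi_i(1)=2e_1$.

A *trial* with index $i$, shift $s\in\mathbb R^m$, shape $a$ and duration $k$ sets $\Lambda+I_t$ as follows. The integers $R$ and $M$ are fixed below.

1. **Reset.** Hold $p^-+s$ for $Rk$ steps.
2. **Transfer.** Apply $p^-+s+\delta\pi_{i0}$ and then $p^-+s+\delta(\pi_{i0}+\pi_{i1})$, for one step each.
3. **Amplify.** Hold $p^++s$ for $k+2$ steps. Counting time from the start of this stage, store $y_{k+1}-y_k$ and $y_{k+2}-y_{k+1}$.
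4. **Return.** Go back to $p^-+s$ in $M$ equal steps.

A *record* is the vector in $\mathbb R^{2m}$ obtained from the trials $i=1,\dots,m$.

We shall see that trial $i$ excites the unstable mode by approximately $\delta Z_i$, where

$$Z_i(s,a)=-\beta\,\Pi_i(\lambda)=-\beta_1\Big\{P(\lambda)+(\lambda-1)\Big(\frac{\beta_i}{\beta_1}+[a_i-\gamma_i](\lambda)\Big)\Big\}. \tag{2}$$

Here $\beta$ and $\lambda$ are evaluated at $p_0+s$. We have $Z(0,0)=0$, and $D_aZ(0,0)=-\beta_1(\lambda_0-1)\,\mathrm{Id}$ is invertible.

The derivative $D_sZ(0,0)$ is injective. Indeed, $Z_1(s,0)=-\beta_1P(\lambda)$ and $P'(\lambda_0)\neq0$, so a vector in its kernel is annihilated by $D\lambda$. The other components then show that it is annihilated by every $D(\beta_i/\beta_1)$. It vanishes by (B3).

We can therefore fix a real subspace $\mathcal A\subset\mathbb K^m$ such that

$$J_0=DZ(0,0):\mathbb R^m\times\mathcal A\to\mathbb K^m$$

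is invertible. A *setting* is a vector $v=(s,a')\in\mathbb R^m\times\mathcal A$. It specifies the shift $s$ and the shape $a=a^0+a'$, where $a^0$ is a constant.

**Lemma 4.** *One can choose $M,\delta,a^0,R$, a closed neighborhood $B$ of $x^*(p^-)$, and positive constants $r,k_0,C_1$, $c_1\le c_2$, $\kappa<1<\mu_0$ with the following property.*

*For all small $\eta$, each system in $\mathcal N_\eta$ has a setting $v_*$ and a rate $\mu\in[\mu_0,2]$, with $v_*\to0$ uniformly as $\eta\to0$. Suppose that $|d_t|\le\nu$ and*

$$k\ge k_0,\qquad \mu^k|v-v_*|\le r,\qquad \mu^k\nu\le r.$$

*Then every trial that starts in $B$ ends in $B$. Any average $Y$ of records of such trials at this $v$ and $k$, with the measurement noise removed, satisfies*

$$c_1\mu^k|v-v_*|-C_1(\kappa^k+\mu^k\nu)\le|Y|\le c_2\mu^k|v-v_*|+C_1(\kappa^k+\mu^k\nu). \tag{3}$$

*Proof.* We choose $M$ first, then $\delta$, then $R,r,k_0$, and finally $\eta$. Constants $c,C$ do not depend on $\delta$, while $C_\delta$ may. Call a trial *ideal* if it is undisturbed and its transfer stage starts exactly at the stable fixed point.

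*Step 1: coordinates.* We use the strong stable manifold theorem with parameters [15]. For $G$ near $F$ in $C^4$ and $q$ near $p_0$, the fixed point of $G(\cdot,q)$ has a local invariant manifold tangent to its noncritical spectral subspace. This manifold has uniform size, is $C^2$ jointly with $q$, and depends continuously on $G$ in that topology.

Straightening the manifold gives coordinates $(\zeta,\omega)$, with $\zeta\in\mathbb K$, that have the same regularity. The fixed point is the origin, the manifold is $\{\zeta=0\}$, and the linearization is block diagonal. For $G=F$ we arrange that $D_x\zeta=\ell(q)$ at the fixed point. In a fixed neighborhood, and with a suitable norm for $\omega$, one step of the map satisfies

$$|\zeta'-\lambda\zeta|\le C|\zeta|(|\zeta|+|\omega|),\qquad |\omega'|\le\kappa|\omega|+C|\zeta|^2. \tag{4}$$

Here $\lambda$ is the critical multiplier of $G(\cdot,q)$, and $\kappa<1$ is fixed. The first inequality uses the invariance of $\{\zeta=0\}$.

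*Step 2: the landmark.* Let $\Psi\in\mathbb K^m$ list the values of $\zeta$ at the start of amplification in the $m$ ideal trials. Consider first the nominal system, and let $A$ be its Jacobian at $x^*(p_0+s)$. A parameter increment $\delta\pi$ moves the fixed point by $\delta Dx^*\pi+O(\delta^2)$. After the three increments, the displacement of the state from the fixed point is thus

$$-\delta\big(A^2Dx^*\pi_{i0}+A\,Dx^*\pi_{i1}+Dx^*\pi_{i2}\big)+O(\delta^2).$$

Applying $\ell$ gives $\delta Z_i+O(\delta^2)$. Since $\Psi$ is $C^2$ in $(s,a,\delta)$ and vanishes at $\delta=0$, the quotient $\Psi/\delta$ is $C^1$ and equals $Z$ at $\delta=0$. The implicit function theorem gives $a^0=O(\delta)$ for which $\Psi=0$ at $(s,a)=(0,a^0)$.

Now regard $\Psi$ as a function of $v$. For fixed $\delta$ it depends continuously in $C^1$ on $(G,\phi)$. On a fixed small ball about $0$, for small $\delta$ and then small $\eta$, we therefore have

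$$\|\delta^{-1}J_0^{-1}D\Psi-\mathrm{Id}\|\le\tfrac12.$$

Also $\Psi(0)\to0$ as $\eta\to0$. The contraction principle gives a unique zero $v_*$ in the ball, with $v_*\to0$ and

$$c\delta|v-v_*|\le|\Psi(v)|\le C\delta|v-v_*|. \tag{5}$$

Let $\mu$ be the value of $|\lambda|$ during amplification at the setting $v_*$. By (B1), $\mu\in[\mu_0,2]$ with $\mu_0=1+c\delta$.

*Step 3: amplification.* At the setting $v$ we have $|\lambda|=\mu(1+O(|v-v_*|))$. Since $|v-v_*|\le r\mu_0^{-k}$, it follows that $\big|\log(|\lambda|^t/\mu^t)\big|\le C_\delta r$ for $t\le k+2$. We claim that each ideal trial satisfies

$$\tfrac12\mu^t|\zeta_0|\le|\zeta_t|\le2\mu^t|\zeta_0|,\qquad 0\le t\le k+2. \tag{6}$$

Initially $|\omega_0|\le C\delta$. As long as (6) holds, (4) and (5) give

$$|\zeta_t|\le Cr\mu^{t-k},\qquad |\omega_t|\le C\delta\kappa^t+C\mu^{2t}|\zeta_0|^2. \tag{7}$$

The sum of $|\zeta_t|+|\omega_t|$ over these times is therefore at most $C\delta+C_\delta r$. By (4), each step multiplies $|\zeta_t|$ by $|\lambda|\exp\big(O(|\zeta_t|+|\omega_t|)\big)$. Taking $\delta$ and then $r$ small keeps the orbit in the chart and proves (6) by induction.

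*Step 4: the measurement.* By (B2),

$$h=\mathrm{const}+\operatorname{Re}(g\zeta)+O(|\omega|+|\zeta|^2),\qquad |g|\ge c.$$

By (4), (6) and (7), the two stored differences are, apart from noise,

$$\Big(\operatorname{Re}\big(g(\lambda-1)\zeta_k\big),\ \operatorname{Re}\big(g\lambda(\lambda-1)\zeta_k\big)\Big)+O(\kappa^k+|\zeta_k|^2).$$

The leading term has norm comparable to $|\zeta_k|$. In the complex case this holds because $\lambda$ is bounded away from the real axis. The quadratic error is absorbed when $r$ is small. Combining the $m$ trials and using (5) and (6) proves (3) for the ideal record.

*Step 5: reset and return.* At each fixed point, use a norm in which the Jacobian has norm $|\lambda|$. These norms can be chosen uniformly equivalent to the Euclidean one. At $p^-$ the nominal multiplier satisfies $|\lambda|\le1-c\delta$. Hence the nominal map is a strict contraction on a ball $B$ of radius $c'\delta$ about $x^*(p^-)$, with $c'$ independent of $\delta$.

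Let $A$ now be the Jacobian at $p_0$. A nominal return started at $x^*(p^+)$ ends at the displacement

$$\frac{2\delta}{M}\big(\mathrm{Id}+A+\dots+A^{M-1}\big)Dx^*e_1+O_M(\delta^2)$$

from $x^*(p^-)$. The powers of $A$ are bounded and $1$ is not an eigenvalue, so the first term is at most $C\delta/M$ in norm. For large $M$ and then small $\delta$, the endpoint lies in the interior of $B$.

By continuity, two facts persist when $r,\eta,\nu$ are small. The reset keeps $B$ invariant and contracts it by a fixed factor $\kappa_1<1$. The return maps a fixed neighborhood $U$ of $x^*(p^+)$ into $B$.

*Step 6: actual trials.* Choose $R$ with $\kappa_1^R\le\kappa/2$. Let $E_t$ be the distance between the actual and ideal orbits during amplification, in the adapted norm. The reset gives $E_0\le C_\delta((\kappa/2)^k+\nu)$, and

$$E_{t+1}\le\big(|\lambda|+C(|\zeta_t|+|\omega_t|+E_t)\big)E_t+C\nu.$$

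While $\sum_{j<t}E_j\le1$, iteration and Step 3 give

$$E_t\le C_\delta\,\mu^t\big((\kappa/2)^k+\nu\big).$$

These bounds sum to at most $C_\delta(\kappa^k+\mu^k\nu)$ over $t\le k+2$. For large $k_0$ and small $r$ this is less than $1$, so the estimate holds throughout.

Every actual record is thus within $C_\delta(\kappa^k+\mu^k\nu)$ of the ideal one, and so is every average. This proves (3). Together with (7), the estimate also places the state in $U$ when $k_0$ is large and $r,\eta$ are small. The trial then ends in $B$. ∎

### B. Parameter Estimation

The controller cannot choose $s$ directly, because it does not know $\Lambda$. It chooses a vector $b$ and applies the input that would produce the shift $b$ if $\Lambda$ were $\Lambda_0$. The true shift is then $s=b+\Lambda-\Lambda_0$. In the controller's coordinates $(b,a')$, the landmark lies at

$$v^\dagger=v_*-(\Lambda-\Lambda_0,\,0). \tag{8}$$

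Define a threshold and a tolerance by

$$\vartheta=\frac{c_1r}{8},\qquad \chi=\frac{c_1\vartheta}{32c_2}.$$

Let $\Gamma$ be a finite subset of the closed unit ball of $\mathbb R^m\times\mathcal A$ that comes within $c_1/(4c_2)$ of every point of that ball and contains two opposite unit vectors. Fix $k_1\ge k_0$ with $C_1\kappa^{k_1}\le\chi/4$.

The search starts with center $\hat v=0$, duration $k=k_1$ and radius $\varrho=2^{-k_1-1}r$. While $\varrho>\varepsilon/2$, it performs the following round.

1. At each point of $\hat v+\varrho\Gamma$, average $S$ records. Call the norm of this average the *score* of the point.
2. If all scores are below $\vartheta$, increase $k$ by one.
3. Otherwise, move $\hat v$ to a point with the smallest score and halve $\varrho$.

In training, the search is run with $\Lambda_0$ equal to the known parameter. Let $\hat b_{\rm tr}$ and $\hat b$ be the first components of the final centers in the two runs. The estimate is

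$$\hat\Lambda=\Lambda_0+\hat b_{\rm tr}-\hat b. \tag{9}$$

**Proof of Theorem 1.** Each run begins by holding the input $p^--\Lambda_0$. By compactness and continuity, a fixed number of steps brings $X_0$ into $B$ if $\eta,\rho,c$ are small. We also take $\eta$ and $\rho$ so small that $|v^\dagger|$ is at most the initial radius.

Assume for now that the averaged measurement noise has norm at most $\chi/2$ at every point tested. We show that each round preserves

$$|\hat v-v^\dagger|\le\varrho,\qquad W:=\mu^k\varrho\le r/2. \tag{10}$$

Both inequalities hold initially. Under (10), every tested point $v$ satisfies $\mu^k|v-v^\dagger|\le2W\le r$. Since $\varrho>\varepsilon/2$, we also have $\mu^k\le r/\varepsilon$. With $\nu=c\varepsilon$ and $c$ small, this gives $\mu^k\nu\le r$ and $C_1\mu^k\nu\le\chi/4$. Lemma 4 applies, so the state returns to $B$ after each trial and

$$c_1\mu^k|v-v^\dagger|-\chi\le\mathrm{score}(v)\le c_2\mu^k|v-v^\dagger|+\chi.$$

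Suppose first that all scores are below $\vartheta$. One of the two opposite grid points is at distance at least $\varrho$ from $v^\dagger$. Hence $c_1W\le\vartheta+\chi\le c_1r/4$. Since $\mu\le2$, increasing $k$ preserves (10).

Suppose instead that some score is at least $\vartheta$. Then $2c_2W\ge\vartheta-\chi\ge\vartheta/2$, which gives $\chi\le c_1W/8$. Some grid point has score at most $c_1W/4+\chi$. The selected point $v$ therefore satisfies

$$c_1\mu^k|v-v^\dagger|\le c_1W/4+2\chi\le c_1W/2.$$

Thus $|v-v^\dagger|\le\varrho/2$, and (10) is again preserved.

There are $O(L)$ halvings, and $\mu_0^k\le r/\varepsilon$ gives $k=O(L)$. We stop the search if this bound on $k$ is ever violated. There are then always $O(L)$ rounds, each of $O(SL)$ steps.

Given the earlier rounds, each of the $2m$ coordinates of the averaged noise is Gaussian with variance $2\sigma^2/S$. Its norm exceeds $\chi/2$ with probability at most

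$$4m\exp\Big(-\frac{S\chi^2}{32m\sigma^2}\Big).$$

With $S=\lceil C\sigma^2\log(L/\alpha)\rceil$, a union bound shows that our assumption on the noise holds in both runs with probability at least $1-\alpha$. Each run then finds its landmark to within $\varepsilon/2$. By (8), the unknown $v_*$ cancels in (9), and $|\hat\Lambda-\Lambda|\le\varepsilon$. ∎

### C. Control in Rössler System

Consider the Rössler equations

$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c),$$

with the values $a=0.2$ and $c=5.7$ of Ref. [3]. In this subsection these letters have their customary meaning. The controlled parameter is $b$, and only $x$ is measured.

The equilibria are $(az,-z,z)$ with $b=zg$, where $g=c-az$. The Jacobian and its characteristic polynomial are

$$\begin{pmatrix}0&-1&-1\\1&a&0\\z&0&-g\end{pmatrix},\qquad u^3+(g-a)u^2+(1-ag+z)u+(g-az).$$

The Hurwitz determinant is

$$H(z)=(g-a)(1-ag+z)-(g-az)=zg-a-ag(g-a).$$

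We have $H(1)=-0.53$ and $H(1.2)>0.6$. On $[1,1.2]$, both $H'=g-az+a^2(2g-a)$ and $db/dz=c-2az$ are positive. So $H$ has a simple zero at some $b_0\in(5.5,6.6)$.

At $b_0$ the eigenvalues are $u_3=a-g<0$ and $u_{1,2}=\pm i\Omega$, where $\Omega^2=(g-az)/(g-a)\in(0,1)$. Nearby, $H=-2|u_1+u_3|^2\operatorname{Re}u_1$. Hence the pair crosses the imaginary axis at nonzero speed as $b$ decreases.

If a left eigenvector for $u_1$ had $\ell_3=0$, the third column would give $\ell_1=0$, and the first would then give $\ell_2=0$. Thus $\beta=-\ell_3/u_1\ne0$. If a right eigenvector had first component zero, the second row and then the first would force it to vanish.

Therefore (B1)–(B3) hold for the sampled flow, with $-b$ as parameter coordinate, for every sampling interval $\Delta t\in(0,\pi]$. This includes the value $\Delta t=0.1$ of Ref. [3]. Theorem 1 and Corollary 3 apply to every target value of $b$, periodic or chaotic.

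### D. Control in Logistic Map

For $F(x,p)=px(1-x)$ and $h_0(x)=x$, we have $x^*=1-1/p$, $\lambda=2-p$ and $\beta=p^{-2}$. Conditions (B1)–(B3) hold at $p_0=3$. The staircase from $p^-=3-\delta$ to $p^+=3+\delta$ has the single intermediate level

$$\frac{(p^-)^2(p^+-1)}{p^+(p^--1)},$$

which maps $x^*(p^-)$ exactly to $x^*(p^+)$.

Here the rough guess $\Lambda_0$ can be produced by the controller itself. Let $\Lambda$ be anywhere in $[2.8,4]$, and let $x_0$ lie in a fixed compact subset of $(0,1)$. Apply $I=-1.2$, which puts the parameter in $[1.6,2.8]$. The nominal orbit then converges to the attracting fixed point $1-1/(\Lambda-1.2)$, uniformly in $\Lambda$ and $x_0$.

For small $\eta$ and small disturbances, the actual orbit enters and remains in any prescribed neighborhood of this point after a fixed time. Averaging $O(1+\sigma^2\log(1/\alpha))$ outputs and inverting the formula gives $\Lambda_0$ with $|\Lambda-\Lambda_0|\le\rho$, except with probability $\alpha$. The state is then in $X_0=[0.3,0.7]$, which lies in the basin of $x^*(p^-)$.

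Thus Theorem 1, with $2\alpha$ in place of $\alpha$, holds for all initial and target parameters in $[2.8,4]$. This range contains every logistic example of Ref. [3].

## IV. Limits on the Speed of Control

The bounds in this section allow any processing of the measurements, including a reservoir of any size. We use the chain rule for the Kullback–Leibler divergence and Pinsker's inequality $\mathrm{TV}^2\le\mathrm{KL}/2$, where TV is the total variation distance [16]. The auxiliary notation of Sec. III is no longer in force.

### A. Feedback near a Stable Target

**Proposition 5.** *Let the system be known, and let $|\Lambda-\Lambda'|=3\varepsilon$. Suppose that, for every input sequence available to the controller, the noise-free outputs under $\Lambda$ and $\Lambda'$ differ by at most $C_0|\Lambda-\Lambda'|$ at all times. To reach accuracy $\varepsilon$ with probability $3/4$ in both cases, the controller needs at least $\sigma^2/(9C_0^2\varepsilon^2)$ measurements.*

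*Proof.* No input is correct in both cases, so the two laws of the measurements have $\mathrm{TV}\ge1/2$ and $\mathrm{KL}\ge1/2$. Each measurement contributes at most $9C_0^2\varepsilon^2/(2\sigma^2)$ to KL. ∎

The hypothesis holds, with $C_0$ independent of $\varepsilon$, whenever the inputs keep the state in a uniformly contracting region. This covers the feedback law of Ref. [3] when it is confined near a stable fixed point or cycle of the logistic map. Theorem 1 reduces that cost from order $\varepsilon^{-2}$ to order $L^2\log L$.

### B. Arbitrary Controllers

Two effects lie behind Theorem 2. An unknown actuator curve hides the fine digits of $\Lambda$ until the controller nearly reproduces a parameter value used in training. When it does so, the evidence takes order $L$ steps to grow above the noise.

We take $\Lambda_0=0$ and $\Lambda=\theta e_1$, with $\theta$ uniform on $[-\rho,\rho]$. The actuator is $\phi(p)=p+\xi(p_1)e_1$, where the random function $\xi$ is independent of $\theta$ and is constructed as follows.

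Let $\psi$ be a smooth even probability density supported in $[-\frac12,\frac12]$. Let $V_1,V_2,\dots$ be independent copies of white noise convolved with $\psi$. These are smooth stationary Gaussian processes whose covariance vanishes at distances of at least $1$. Set

$$\xi(u)=\sum_{j\ge1}\xi_j(u),\qquad \xi_j(u)=\gamma j^{-2}2^{-j}V_j(2^ju).$$

Fix a bounded interval containing the unit neighborhood of all arguments that can occur. On it, the expected supremum of $|V_j^{(i)}(2^ju)|$ is $O(\sqrt j)$ for $i\le3$, by the standard bound for Gaussian maxima [17]. Hence

$$\Xi=\sum_j j^{-2}\max_{0\le i\le3}\sup_u|V_j^{(i)}(2^ju)|$$

has finite mean. Choose $\gamma>0$ so that the event $\mathcal G=\{\gamma\Xi\le\min(\eta/2,1)\}$ has probability at least $1/2$. On $\mathcal G$, the system belongs to $\mathcal N_\eta$.

For a scale $r=2^{-J}$ with $J\ge1$, split $\xi$ into a coarse part $\xi^c=\sum_{j<J}\xi_j$ and a fine part $\xi^f=\sum_{j\ge J}\xi_j$. The covariance of $\xi^f$ vanishes at distances of at least $r$. On $\mathcal G$,

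$$|\xi^f|\le r,\qquad |(\xi^c)^{(i)}|\le r^{1-i}\quad(i=1,2,3). \tag{11}$$

The next lemma says that the fine part masks any small smooth signal.

**Lemma 6.** *Suppose that $|f^{(i)}|\le\Delta r^{-i}$ for $i=0,1,2$ within distance $r$ of the points $u_1,\dots,u_t$. Then, for all real $a_1,\dots,a_t$,*

$$\Big(\sum_la_lf(u_l)\Big)^2\le CJ^4\,t\,\frac{\Delta^2}{r^2}\operatorname{Var}\Big(\sum_la_l\xi^f(u_l)\Big).$$

*Proof.* The spectral density of $\xi^f$ is

$$\Phi(\Omega)=\gamma^2\sum_{j\ge J}j^{-4}2^{-3j}|\hat\psi(2^{-j}\Omega)|^2.$$

Keep only the least $j\ge J$ with $2^j\ge|\Omega|$. We have $\hat\psi\ge1/2$ on $[-1,1]$, $j^4\le CJ^42^{j-J}$, and $2^{j-J}\le\max(1,2r|\Omega|)$. Therefore

$$\Phi(\Omega)\ge\frac{cJ^{-4}r^3}{1+r^4\Omega^4}.$$

Convolve the indicator of the $r/2$-neighborhood of the points with $r^{-1}\psi(\cdot/r)$, and multiply the result by $f$. The function $g$ so obtained agrees with $f$ at the points and satisfies $\int(g^2+r^4g''^2)\le Ctr\Delta^2$. By Fourier inversion and the Cauchy–Schwarz inequality,

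$$\Big(\sum_la_lg(u_l)\Big)^2\le\Big(\frac1{2\pi}\int\frac{|\hat g|^2}{\Phi}\Big)\Big(\frac1{2\pi}\int\Phi\,\Big|\sum_la_le^{i\Omega u_l}\Big|^2\Big).$$

The second factor is the variance. By Plancherel's theorem, the first is at most $CJ^4r^{-3}\cdot tr\Delta^2$. ∎

**Proof of Theorem 2.** In each training step we reveal the exact value of $\xi$ at the chosen parameter. This suffices to simulate the step, because $F$ and $h_0$ are known. Let $\mathcal P$ consist of the first coordinates of the $N$ training parameters and of $\Lambda^*$. Let $u_l$ be the first coordinate of $I_l$, and define

$$D_t=\min\{|\theta+u_l-p|:\ l<t,\ p\in\mathcal P\},\qquad D_0=\infty.$$

Reaching the target before time $t$ implies $D_t\le\varepsilon$.

Let $K\ge2$ bound the Lipschitz constants of $F$ and $h_0$, and put $\tau=\lfloor L/(8\log K)\rfloor$. Suppose that two experiments start from the same state, and that for equal inputs their actuator values differ by at most $2\varepsilon^{1/2}$. Over the next $\tau$ steps their noise-free outputs differ by at most $CK^\tau\varepsilon^{1/2}$. These steps therefore contribute at most

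$$C\tau K^{2\tau}\varepsilon\le C\varepsilon^{1/2} \tag{12}$$

to KL.

Let $Q$ be the least power of two with $Q\ge(N+1)L^8$. We claim that for $r=2^{-J}\in[\varepsilon,\varepsilon^{1/2}]$ and $t\le L^2$,

$$\Pr\big(\mathcal G,\ D_t\ge r,\ D_{t+\tau}<r/Q\big)\le CL^{-2}. \tag{13}$$

To prove this, we modify the actuator values $q_l=\theta+u_l+\xi(\theta+u_l)$ of the control run in two ways. Training is left unchanged.

*Step 1: recent inputs.* For $t\le l<t+\tau$, drop $\xi^f$ from $q_l$. By (11), (12) and Pinsker's inequality, this changes the probability in (13) by at most $C\varepsilon^{1/4}$. We then enlarge $\mathcal G$ to the event $\mathcal G'$ that the bounds on $\xi^c$ in (11) hold.

*Step 2: older inputs.* For $l<t$, replace $\xi^f(\theta+u_l)$ by $\tilde\xi(u_l)$, where $\tilde\xi$ is an independent copy of $\xi^f$. This does not change the probability of our event.

To see why, fix $\theta$ and $\xi^c$, and reveal the fine values one at a time. Each point is chosen from earlier observations and independent randomness, so the next value has the usual Gaussian conditional law. As long as the points $\theta+u_l$ stay at distance at least $r$ from $\mathcal P$, their fine values are uncorrelated with the training values. By stationarity, the conditional laws are then those of $\tilde\xi(u_l)$. The two experiments can thus be coupled to agree on $\{D_t\ge r\}$.

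*Step 3: nearby parameters are indistinguishable.* In the modified experiment, condition on $\xi^c$ satisfying $\mathcal G'$, on the training data, and on the controller's random seed. All of these are independent of $(\theta,\tilde\xi)$. Let $\mathbf P_\theta$ be the law of the transcript consisting of $q_0,\dots,q_{t-1}$ and the outputs up to time $t+\tau$.

Put $\Delta=rL^{-5}$ and let $|\theta-\theta'|\le\Delta$. Changing $\theta$ to $\theta'$ shifts the actuator value at the input $u$ by

$$f(u)=\theta'-\theta+\xi^c(\theta'+u)-\xi^c(\theta+u).$$

By (11), $|f^{(i)}|\le2\Delta r^{-i}$ for $i\le2$.

Along any transcript, the conditional divergences of $q_0,\dots,q_{t-1}$ sum to $\frac12\mathbf f^{\mathsf T}\Sigma^{-1}\mathbf f$. Here $\mathbf f$ lists the values of $f$ at the distinct points $u_l$, and $\Sigma$ is the covariance matrix of $\tilde\xi$ there. The matrix is invertible because $\Phi>0$. By Lemma 6,

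$$\mathbf f^{\mathsf T}\Sigma^{-1}\mathbf f=\sup_{a\ne0}\frac{(a^{\mathsf T}\mathbf f)^2}{a^{\mathsf T}\Sigma a}\le CL^4\cdot L^2\cdot L^{-10}=CL^{-4}.$$

The outputs up to time $t$ contribute nothing, since the preceding transcript determines the state. The remaining outputs contribute at most (12). Thus $\mathrm{TV}(\mathbf P_\theta,\mathbf P_{\theta'})\le CL^{-2}$.

*Step 4: guessing.* The event in (13) requires $\theta$ to lie within $r/Q$ of one of the numbers $p-u_l$, with $p\in\mathcal P$ and $t\le l<t+\tau$. There are at most $(N+1)\tau$ of these, and the transcript determines them.

Partition $[-\rho,\rho]$ into intervals with lengths in $[\Delta/2,\Delta]$. On each interval, replace $\mathbf P_\theta$ by the law at the midpoint, at a cost of $CL^{-2}$. The transcript is then independent of the position of $\theta$ in the interval. The probability of a successful guess is at most

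$$\frac{(N+1)\tau\cdot2r/Q}{\Delta/2}\le4L^{-2}.$$

This proves (13).

*Step 5: iteration.* Choose a power of two $r_0\in(\varepsilon^{1/2}/2,\varepsilon^{1/2}]$ and put $r_j=r_0Q^{-j}$. Let $j_*$ be the largest index with $r_j>\varepsilon$. Since $N\le\varepsilon^{-1/10}$, for small $\varepsilon$ we have $L/(4\log Q)\le j_*\le L$. Hence $T=j_*\tau$ satisfies

$$\frac{cL^2}{\log(N+L)}\le T\le L^2.$$

If $D_T\le\varepsilon$, then for some $j<j_*$ we have $D_{j\tau}\ge r_j$ and $D_{(j+1)\tau}<r_{j+1}$. Summing (13) over $j$ gives

$$\Pr(D_T\le\varepsilon\mid\mathcal G)\le C/L.$$

This is an average over systems in $\mathcal N_\eta$ and admissible parameters. At least one such pair satisfies the same bound. ∎

## V. Discussions and Conclusion

We have shown that the model-free tuning problem of Ref. [3] can be solved with a guarantee, from one training run and one noisy scalar signal, for any number of parameters. The time needed for accuracy $\varepsilon$ is $\log^2(1/\varepsilon)$, up to a factor $\log\log(1/\varepsilon)$ in either direction. Measurement noise affects only the number of repetitions. Dynamical disturbances are tolerated up to a fixed fraction of $\varepsilon$, and this includes a total parameter drift of that size during a run.

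The speed has a price. Training must be active, and during probing the system sits near a bifurcation that may be far from the target. In the Rössler example the input must reach $b_0\approx6$. The design constants require rough knowledge of the system, and the state must start in the basin of the reset point. We removed the need for a rough parameter guess only for the logistic map. In other systems, a reservoir estimator such as that of Ref. [3] is a natural way to supply it. As in that work, the controller sets the parameter and does not select among coexisting attractors. Our results are asymptotic and analytical. The constants have not been optimized, and the scheme has not been tested numerically or in hardware.

Two questions remain open. The first is the exact power of $\log\log(1/\varepsilon)$. The second is whether the lower bound persists when higher derivatives of the actuator curve are also bounded, since our proof uses the freedom of a $C^1$ neighborhood.

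## References

[1] B. A. Huberman and E. Lumer, IEEE Trans. Circuits Syst. **37**, 547 (1990).

[2] S. Sinha, R. Ramaswamy and J. Subba Rao, Physica D **43**, 118 (1990); R. Ramaswamy, S. Sinha and N. Gupte, Phys. Rev. E **57**, R2507 (1998).

[3] S. Mandal, S. Chauhan, U. K. Verma, M. D. Shrimali and K. Aihara, Chaos **35**, 091102 (2025); arXiv:2412.17501.

[4] Z.-M. Zhai, M. Moradi, B. Glaz, M. Haile and Y.-C. Lai, "Machine-learning parameter tracking with partial state observation," arXiv:2311.09142.

[5] D. Köglmayr, A. Haluszczynski and C. Räth, "Controlling dynamical systems into unseen target states using machine learning," arXiv:2412.10251.

[6] K. Ravishankar, J. G. Restrepo and P. S. Skardal, "Dynamics tuning with reservoir computer control," arXiv:2609.22496.

[7] S. Galatolo and V. Lippi, "Autonomous neural adaptive control as a self-consistent transfer operator," arXiv:2611.15649.

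[8] H. Mania, M. I. Jordan and B. Recht, "Active learning for nonlinear system identification with guarantees," arXiv:2006.10277.

[9] W. Horbelt and J. Timmer, Phys. Lett. A **310**, 269 (2003); E. S. Hung, *Parameter Estimation in Chaotic Systems*, MIT AI Technical Report 1541 (1995).

[10] K. Gietka, L. Ruks and T. Busch, "Understanding and improving critical metrology. Quenching superradiant light-matter systems beyond the critical point," arXiv:2110.04048.

[11] O. J. M. Smith, Proc. IRE **45**, 1249 (1957); N. C. Singer and W. P. Seering, J. Dyn. Syst. Meas. Control **112**, 76 (1990).

[12] H. E. Nusse and J. A. Yorke, Physica D **36**, 137 (1989).

[13] S.-W. M. Chen and R. W. Brodersen, "A 6b 600MS/s 5.3mW asynchronous ADC in 0.13 µm CMOS," ISSCC (2006), paper 31.5.

[14] A. Nemirovski, J. Complexity **10**, 451 (1994).

[15] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds* (Springer, 1977); M. C. Irwin, *Smooth Dynamical Systems* (Academic Press, 1980).

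[16] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009).

[17] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007).
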